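# Large-data modified scattering for the Klein–Gordon equation with critical nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the final state problem for $(\Box+1)u=\lambda|u|^{2/d}u$ with no smallness assumption and for both signs of $\lambda$. In three dimensions this removes the smallness hypothesis from a theorem of Masaki and Segata. We also lower the required regularity from $2$ to $s>3/2$, prove convergence in the energy norm, and replace their rate $t^{-5/6+}$ by the exact rate $t^{-1}\log^2t$. In every dimension $d\ge4$ we solve the problem for a dense class of final data of unrestricted size.

## 1. Results

We consider real solutions on $[T,\infty)\times\mathbb R^d$ of
$$(\Box+1)u=N(u),\qquad N(u)=\lambda|u|^pu+\lambda'|u|^{1+p},\qquad p=\frac2d,\quad \lambda,\lambda'\in\mathbb R. \tag{1.1}$$
For $|x|<t$ put $\tau=\sqrt{t^2-|x|^2}$ and $\mu=x/\tau$, so that $t=\tau\langle\mu\rangle$. A final datum $a:\mathbb R^d\to\mathbb C$ defines the profile
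$$u_{\rm ap}=\mathbf 1_{|x|<t}\,\tau^{-d/2}\operatorname{Re}\big(a(\mu)e^{i\tau+i\Psi(\mu)\log t}\big),$$
where
$$\Psi=-\nu|a|^p,\qquad \nu=\frac1{2\pi}\int_0^{2\pi}N(\cos\theta)\cos\theta\,d\theta=\frac{\lambda\,\Gamma(\frac{3+p}2)}{\sqrt\pi\,\Gamma(2+\frac p2)}.$$
The final state problem asks for a solution asymptotic to $u_{\rm ap}$.

Let $q=2+2p$, and write
$$\|v(t)\|_E=\|v(t)\|_{H^1}+\|\partial_tv(t)\|_2,\qquad \|v\|_{[t]}=\|v\|_{L^\infty([t,2t];L^2)}+\|v\|_{L^q([t,2t]\times\mathbb R^d)}.$$
A *solution* means a distributional solution whose norms $\|u\|_{[t]}$ are finite.

Fix a radial $\chi\in C_c^\infty(\{|y|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $\chi_0=\chi$ and $\chi_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$ for $j\ge1$. Define
$$\|a\|_{X^s}^2=\sum_{j\ge0}2^{(d+2)j}\|a_j\|_{H^s}^2,\qquad a_j(y)=(\chi_ja)(2^jy).$$
In particular, $\|a\|_{X^2}\simeq\sum_{k\le2}\|\langle\mu\rangle^{1+k}\nabla^ka\|_2$.

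### Previous results

For $d=3$, Masaki and Segata [MS3] take $a=e^{-i\pi/4}(\langle\mu\rangle\hat\phi_0-i\hat\phi_1)$ with $(\phi_0,\phi_1)$ in a weighted space $Y$. This hypothesis implies $a\in X^2$. For $3/4<\gamma<5/6$, and **assuming that $\|\langle\mu\rangle^{3/2}a\|_\infty$ is small**, they construct a solution with $u-u_{\rm ap}=O(t^{-\gamma})$ in $L^\infty_tH^{1/2}\cap L^{10/3}_{t,x}$.

Small data are treated in [MS2] for $d=2$, and by Hayashi and Naumkin [HN] for $d=1$. Lindblad and Soffer [LS] allow large data for the defocusing cubic equation in $d=1$. I know of no large-data result for $d\ge2$ with $\lambda\neq0$, and of no construction for $d\ge4$.

For the Schrödinger equation, Kawamoto and Mizutani [KM] removed smallness in the one-dimensional defocusing case. Shen and Wu [SW] did so for both signs and $d\le3$. They list the Klein–Gordon problem as a possible future application.

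### New results

**Theorem 1.** Let $d\le3$, $1\le s\le2$ and $s>d/2$. Let $\lambda,\lambda'\in\mathbb R$ and $a\in X^s$ be arbitrary.

**(a)** For some $T\ge3$, equation (1.1) has a solution $u\in C([T,\infty);H^1)\cap C^1([T,\infty);L^2)$ with
$$\|(u-u_{\rm ap})(t)\|_E+\|u-u_{\rm ap}\|_{L^q([t,\infty)\times\mathbb R^d)}\le Ct^{-s/2}\log^2t .$$

**(b)** It is the only solution on $[T,\infty)$ such that $\|u-u_{\rm ap}\|_{[t]}=O(t^{-\gamma})$ for some $\gamma>d/4$.

**(c)** Let $s=2$. Put $G_a=|\nabla\Psi|^2+(\mu\cdot\nabla\Psi)^2$ where $a\ne0$, and $G_a=0$ elsewhere. Then
$$\lim_{t\to\infty}\frac t{\log^2t}\|(u-u_{\rm ap})(t)\|_2=\frac1{2\sqrt2}\|G_aa\|_2 .$$
The limit is finite, and it is positive whenever $\lambda\ne0$ and $a\not\equiv0$.

For higher dimensions, let $\mathcal A$ consist of all $a=\rho e^{i\beta}$ with $\beta\in C^\infty(\mathbb R^d;\mathbb R)$, $\rho\ge0$, and $\rho^\epsilon\in C_c^\infty$ for every $\epsilon>0$. This class is invariant under scalar multiplication. It is dense in $L^2$, since it contains $\mathbf 1_{|\mu|<R}\exp\big(f-\delta/(R^2-|\mu|^2)\big)$ for every smooth complex $f$ and all $R,\delta>0$.

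**Theorem 2.** Let $d\ge4$, $\lambda\in\mathbb R$, $\lambda'=0$ and $a\in\mathcal A$. For some $T$, equation (1.1) has a solution $u\in C([T,\infty);H^1)\cap C^1([T,\infty);L^2)$ with
$$\|(u-u_{\rm ap})(t)\|_E+\|u-u_{\rm ap}\|_{[t]}=O(t^{-\gamma})\qquad\text{for every }\gamma<1.$$
The approximations $A_J$ of Section 5 satisfy $\|u-A_J\|_{[t]}=O(t^{-J})$ for all $J$. This property for a single $J>d/4$ determines $u$.

Both theorems concern large times, as does [MS3]. For $d\ge4$, data outside $\mathcal A$ are not covered. The main ingredient is the following linear estimate.

**Theorem 3.** Let $d\ge1$. Assume that $a$ is locally Hölder continuous and that $\langle\mu\rangle^{d/2}a(\mu)\to0$ at infinity. Let $S(t,t')$ be the propagator from time $t'$ to time $t$, on $H^{1/2}\times H^{-1/2}$, of
$$(\Box+1)v=Vv,\qquad V=N'(u_{\rm ap}).$$
Then for every $\epsilon>0$,
$$\|S(t,t')\|\le C_\epsilon(t'/t)^\epsilon\qquad(1\le t\le t').$$

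Gronwall's inequality alone gives an exponent proportional to $\|\langle\mu\rangle^{d/2}a\|_\infty^p$. That is the source of the smallness assumption in [MS3].

**Credit for ideas.** The strategy of proving logarithmic growth of the linearized flow on long time blocks is that of [SW]. They attribute the underlying nilpotent structure, for constant coefficients, to Banica and Vega. Versions of Lemmas 6 and 8, and the smoothing at scale $t^{-1/2}$, also appear in [SW]. The nonresonant corrector in Section 4 follows [MS2, MS3] and goes back to Hörmander.

The new difficulty here is that $V$ contains, in general, infinitely many harmonics $e^{in\tau}$. Those with $n\ge3$ produce parametric resonances, which have no counterpart in [SW]. We show that these resonances have nonvanishing rotational curvature and therefore average out.

## 2. The linearized flow

It suffices to prove that
$$\limsup_{T\to\infty}\|S(T,KT)\|\le C(1+\log K)\qquad(K>1), \tag{2.1}$$
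with $C$ independent of $K$. Indeed, choose $K$ with $C(1+\log K)<K^\epsilon$ and iterate. The initial and leftover intervals are handled by Gronwall's inequality, since $\|V(t)\|_\infty\lesssim1/t$.

Fix $K$ and write $t=Tr$ with $1\le r\le K$. Limits in this section are taken as $T\to\infty$. The letter $L$ denotes a power of $\log T$, which may change from line to line. A smooth $T$-dependent function is *tame* if it and each of its derivatives are $O(L)$.

### 2.1. Tools

With $h=T^{-1/2}$, define
$$\operatorname{Op}(\sigma)g(\xi)=(2\pi h)^{-d}\iint e^{i(\xi-\eta)\cdot X/h}\sigma(\xi,X)g(\eta)\,d\eta\,dX .$$
For tame scalar or matrix symbols, the rescaled Calderón–Vaillancourt theorem and the composition theorem [Z, Chapter 4] give
$$\|\operatorname{Op}(\sigma)\|\le C_d\sup|\sigma|+O(h^{1/2}L),\qquad \|\operatorname{Op}(\sigma_1)\operatorname{Op}(\sigma_2)-\operatorname{Op}(\sigma_1\sigma_2)\|=O(hL). \tag{2.2}$$

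Call a uniformly bounded operator family $P(r)=P_T(r)$ *negligible* if $\|\int\vartheta(r)P(r)\,dr\|\to0$ for every $\vartheta\in C_c^\infty(1,K)$.

**Lemma 4.** If two uniformly bounded, strongly continuous generators $P_1,P_2$ on $[1,K]$ have negligible difference, then their propagators satisfy $\|S_1(1,K)-S_2(1,K)\|\to0$.

*Proof.* Indicator functions of intervals form a compact subset of $L^1(1,K)$. Hence $D(r)=\int_K^r(P_1-P_2)$ tends to zero in norm, uniformly in $r$. Now integrate by parts in
$$S_1(1,K)-S_2(1,K)=\int_K^1S_2(1,r)D'(r)S_1(r,K)\,dr.\qquad\square$$

The next lemma is a form of the Phong–Stein rotational curvature estimate.

**Lemma 5.** Let $\Phi(\xi,\eta)$ be smooth and real. Suppose that
$$\mathsf M=\begin{pmatrix}\Phi&\Phi_\xi^{\,\top}\\ \Phi_\eta&\Phi_{\eta\xi}\end{pmatrix}$$
is invertible at every zero of $\Phi$. Let $c$ be tame and supported in a fixed compact subset of $(1,K)\times\mathbb R^{2d}$. Then the operator $\mathcal T$ with kernel $\int e^{iTr\Phi}c(r,\xi,\eta)\,dr$ has norm $O(T^{-(d+1)/2}L)$ on $L^2$.

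*Proof.* Away from the zeros of $\Phi$, integrate by parts in $r$. By a partition of unity we may therefore assume that $(\xi,\eta)$ lies in a small ball around a zero.

In the kernel of $\mathcal T\mathcal T^*$, write the second time variable as $\varkappa r$. The phase becomes $T\psi$, where
$$\psi=r\big(\Phi(\xi,\eta)-\varkappa\Phi(\xi',\eta)\big).$$
Put $F=(\Phi,\Phi_\eta)$. Then $F(\xi,\eta)-\varkappa F(\xi',\eta)$ is the image of $(1-\varkappa,\xi-\xi')$ under a matrix close to $\mathsf M$. Hence
$$|\nabla_{r,\eta}\psi|\gtrsim\Delta:=|1-\varkappa|+|\xi-\xi'|.$$
All $(r,\eta)$-derivatives of $\psi$ are $O(\Delta)$. Integration by parts in $(r,\eta)$ bounds the kernel by $CL\int(1+T\Delta)^{-d-2}d\varkappa$. Schur's test gives $\|\mathcal T\mathcal T^*\|\lesssim T^{-d-1}L$. $\square$

**Lemma 6.** Let $\kappa$ be real with $|\kappa|\le\kappa_*$, let $Q\ge0$, and let $0\le c\le1$. Suppose that $c=1$ or $Q\ge K$. Then the propagator between $1$ and $K$, in either direction, of
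$$y'=\frac{i\kappa}r\begin{pmatrix}1&ce^{iQ/r}\\-ce^{-iQ/r}&-1\end{pmatrix}y$$
has norm at most $C(\kappa_*)(1+\log K)$.

*Proof.* We have $(|y|^2)'=4\kappa cr^{-1}\operatorname{Re}(ie^{iQ/r}y_2\bar y_1)$. For $Q>0$, the quantity
$$I=|y|^2+\frac{4\kappa cr}Q\operatorname{Re}(e^{iQ/r}y_2\bar y_1)$$
therefore satisfies $|I'|\le C|y|^2/Q$. Also $I\simeq|y|^2$ for $r\le c_*Q$, where $c_*=c_*(\kappa_*)>0$ is small. So the growth is bounded on $r\le c_*Q$. It is bounded on $c_*Q\le r\le Q$ by Gronwall's inequality.

If an interval $r_0:=\max(1,Q)<r\le K$ remains, then $c=1$. There the matrix equals $i\kappa r^{-1}\mathsf N+O(r_0r^{-2})$, where $\mathsf N=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$ and $\mathsf N^2=0$. Variation of constants gives
$$\frac{|y(r)|}{1+\log(r/r_0)}\le C|y(r_0)|+C\int_{r_0}^r\frac{r_0}{r'^2}|y(r')|\,dr'.$$
Since $\int_{r_0}^\infty r_0r^{-2}(1+\log(r/r_0))\,dr=2$, Gronwall's inequality proves the forward bound. The propagator is a $2\times2$ matrix of determinant one, so its inverse has the same norm. $\square$

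### 2.2. Proof of (2.1)

**Step 1: the interaction picture.** Let $\omega(\xi)=\langle\xi\rangle$, and use the unitary Fourier transform. Put
$$g=e^{-it\omega}\big(\omega^{1/2}\hat v-i\omega^{-1/2}\partial_t\hat v\big).$$
For real $v$, $\|g\|_2$ is the $H^{1/2}\times H^{-1/2}$ norm of $(v,\partial_tv)$. The equation becomes
$$\partial_r\binom g{\bar g}=-\frac i{2r}\begin{pmatrix}B_+&B_-\\-\overline{B_-}&-\overline{B_+}\end{pmatrix}\binom g{\bar g}. \tag{2.3}$$
Here a bar conjugates the kernel, and $B_\pm$ has kernel
$$(2\pi)^{-d/2}\omega(\xi)^{-1/2}\omega(\eta)^{-1/2}e^{-it(\omega(\xi)\mp\omega(\eta))}\,\widehat{tV}(t,\xi\mp\eta). \tag{2.4}$$
In particular $\|B_\pm\|\le\|tV\|_\infty\le C$.

**Step 2: finitely many smooth harmonics.** Inside the cone,
$$tV=\langle\mu\rangle|a|^pN'\big(\cos(\tau+\Psi\log t+\arg a)\big).$$
Let $\kappa_n=\frac1{2\pi}\int_0^{2\pi}N'(\cos\theta)e^{-in\theta}d\theta$. The identity $uN'(u)=(1+p)N(u)$ gives $\kappa_0+\kappa_2=2(1+p)\nu$. Integration by parts gives $\kappa_0-\kappa_2=2\nu$. Thus
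$$\kappa_0=(2+p)\nu,\qquad\kappa_2=p\nu. \tag{2.5}$$

Fix $\delta\in(0,1)$. Constants in $O(\delta)$ will be independent of $\delta$ and $T$. Error terms that tend to zero with $T$ may depend on $\delta$ and $K$.

The functions $\langle\mu\rangle|a|^pe^{in\arg a}$ are continuous and vanish at infinity. By Fejér's theorem there are finitely many $W_n\in C_c^\infty$, with $W_{-n}=\overline{W_n}$, such that
$$\Big|tV-\sum_nW_n(\mu)e^{in\Psi\log t}e^{in\tau}\Big|\le\delta,\qquad \big|W_n-\kappa_n\langle\mu\rangle|a|^pe^{in\arg a}\big|\le\delta\quad(n=0,2).$$

The function $\Psi$ is locally Hölder. Mollifying it at a suitable negative power of $\log T$ gives a real tame $\Psi_T$ with $(\Psi_T-\Psi)\log T\to0$ uniformly on the supports of the $W_n$. Put
$$F_n(r,\mu)=W_n(\mu)e^{in\Psi_T(\mu)\log(Tr)}.$$
These functions are tame, and $F_n$ and $\partial_rF_n$ are bounded uniformly in $T$. Finally choose a real radial $k\in C_c^\infty$ with $|k-\omega^{-1/2}|\le\delta$.

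In (2.4), replace $\omega^{-1/2}$ by $k$ and $tV$ by $\sum_nF_ne^{in\tau}$. For large $T$ this changes the generator by $O(\delta)$, and the propagator by at most $C_K\delta$. Let $B_{n,\pm}$ be the contribution of the $n$th harmonic. Each $B_{n,\pm}$ is uniformly bounded.

**Step 3: all terms except $B_{0,+}$ and $B_{2,-}$ are negligible.** Let $n\ne0$. With $x=ty$, the Fourier transform of $F_ne^{in\tau}$ at $\zeta$ is an oscillatory integral with phase $t(n\sqrt{1-|y|^2}-y\cdot\zeta)$. Its only critical point is at $\mu=-\zeta/n$, with critical value $tn\langle\zeta/n\rangle$. The Hessian of $\sqrt{1-|y|^2}$ is negative definite, and its determinant has modulus $\langle\mu\rangle^{d+2}$.

Apply stationary phase with sufficiently many terms. Up to an operator of norm $O(T^{-1})$, the kernel of $B_{n,\pm}$ is
$$t^{d/2}e^{it\Phi}c_{n,\pm}(r,\xi,\eta),\qquad \Phi=n\Big\langle\frac{\xi\mp\eta}n\Big\rangle-\langle\xi\rangle\pm\langle\eta\rangle, \tag{2.6}$$
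where $c_{n,\pm}$ is tame with fixed compact support. The leading term gives
$$c_{2,-}(r,\xi,\xi)=c_0(r,\xi)+O(L/T),\qquad c_0=(4\pi)^{-d/2}e^{-i\pi d/4}\langle\xi\rangle^{-(d+2)/2}k(\xi)^2F_2(r,-\xi). \tag{2.7}$$

For the sign $+$, $\Phi$ has no zeros, because $\sqrt{n^2+|\xi-\eta|^2}>|\langle\xi\rangle-\langle\eta\rangle|$. For the sign $-$ and $n\le1$ it has no zeros, because $\langle\xi\rangle+\langle\eta\rangle\ge\sqrt{4+|\xi+\eta|^2}$.

For the sign $-$ and $n\ge3$, write $\Phi=\Omega(\xi+\eta)-\omega(\xi)-\omega(\eta)$ with $\Omega(\zeta)=\sqrt{n^2+|\zeta|^2}$. At a zero of $\Phi$,
$$\omega(\xi)\Phi_\xi+\omega(\eta)\Phi_\eta=(\xi+\eta)\frac{\omega(\xi)+\omega(\eta)}{\Omega}-(\xi+\eta)=0 .$$
If one gradient vanished, both would. That forces $\xi=\eta$, and then $n=2$. So $\Phi_\xi$ and $\Phi_\eta$ are nonzero and parallel. Since $\Phi_{\eta\xi}=\nabla^2\Omega$ is positive definite,
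$$\det\mathsf M=-\det(\nabla^2\Omega)\;\Phi_\xi\cdot(\nabla^2\Omega)^{-1}\Phi_\eta\ne0 .$$
In all these cases Lemma 5 gives $\|\int\vartheta B_{n,\pm}\,dr\|=O(T^{-1/2}L)$.

For $n=0$, write $W_0(\mu)=w(x/t)$ with $w\in C_c^\infty$. The kernel of $B_{0,\pm}$ is
$$(2\pi)^{-d/2}k(\xi)k(\eta)e^{-it(\omega(\xi)\mp\omega(\eta))}\,t^d\hat w(t(\xi\mp\eta)). \tag{2.8}$$
One integration by parts in $r$ and Schur's test show that $B_{0,-}$ is negligible.

**Step 4: the term $B_{0,+}$.** This operator is self-adjoint. In (2.8), substitute $\eta=\xi-Y/t$. The factor $k(\xi)k(\eta)e^{-it(\omega(\xi)-\omega(\eta))}$ equals
$$k(\xi)^2e^{-i\nabla\omega(\xi)\cdot Y}+O(\langle Y\rangle^2/t).$$
Also $\|g(\cdot-Y/t)-g\|_2\le|Y|t^{-1}\|g\|_{H^1}$. Fourier inversion and $w(-\nabla\omega(\xi))=W_0(-\xi)$ now give
$$B_{0,+}=m(\xi)+R(r),\qquad m(\xi)=k(\xi)^2W_0(-\xi),\qquad\|R\|_{H^1\to L^2}=O(T^{-1}).$$
The operator $R$ is self-adjoint, so it also maps $L^2\to H^{-1}$ with norm $O(T^{-1})$.

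If $\sigma$ is tame and supported in $|X|\le2\log T$, then $\operatorname{Op}(\sigma)$ maps $L^2\to H^1$ and $H^{-1}\to L^2$ with norm $O(T^{1/2}L)$. For such symbols,
$$\|R\operatorname{Op}(\sigma)\|+\|\operatorname{Op}(\sigma)R\|\to0 \tag{2.9}$$
uniformly in $r$. The same holds for $\bar R$.

**Step 5: the term $B_{2,-}$.** Let $\mathsf H=\nabla^2\omega(\xi)$. Then $0<\mathsf H\le I$ and $\det\mathsf H=\langle\xi\rangle^{-d-2}$. Put
$$Q=\mathsf H^{-1}X\cdot X\ge|X|^2,\qquad \sigma_0=e^{-i\pi d/2}k(\xi)^2F_2(r,-\xi)e^{iQ/r},\qquad\sigma=\chi(X/\log T)\,\sigma_0 .$$
The symbol $\sigma$ is bounded and tame. We claim that $B_{2,-}-\operatorname{Op}(\sigma)$ is negligible.

The phase in (2.6) is now $\Phi=2\omega(\frac{\xi+\eta}2)-\omega(\xi)-\omega(\eta)$. On compact sets,
$$|\Phi|\simeq|\xi-\eta|^2,\qquad\Phi=\Phi_0+O(|\xi-\eta|^3),\qquad\Phi_0=-\tfrac14\mathsf H(\xi-\eta)\cdot(\xi-\eta).$$
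The Fresnel integral shows that $\operatorname{Op}(\sigma_0)$ has kernel exactly $t^{d/2}e^{it\Phi_0}c_0(r,\xi)$.

Integrate this kernel and (2.6) against $\vartheta(r)$. By integration by parts in $r$, both results are $O(T^{d/2}L(1+T|\xi-\eta|^2)^{-j})$ for every $j$. Let $\epsilon=1/(4d+12)$. By Schur's test, the region $|\xi-\eta|\ge T^{-1/2+\epsilon}$ contributes $o(1)$ to both operators. In the complementary region, (2.7) shows that the kernels differ by $O(T^{d/2-1/2+3\epsilon})$. That difference has operator norm $O(T^{-1/2+(d+3)\epsilon})=O(T^{-1/4})$.

It remains to insert the cutoff. Integration by parts in $r$ shows that $\int\vartheta\sigma_0\,dr$ is tame. It is also $O(|X|^{-2})$ uniformly in $T$, because $F_2$ and $\partial_rF_2$ are uniformly bounded. By (2.2), $\|\operatorname{Op}(\int\vartheta(\sigma_0-\sigma)\,dr)\|\to0$. This proves the claim.

**Step 6: the reduced system.** Since $\sigma$ is even in $X$, we have $\overline{\operatorname{Op}(\sigma)}=\operatorname{Op}(\bar\sigma)$. By Lemma 4 we may replace the generator by $\mathsf D+\mathsf R+\operatorname{Op}(\mathsf E)$, where
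$$\mathsf D=-\frac i{2r}\begin{pmatrix}m&0\\0&-m\end{pmatrix},\quad \mathsf R=-\frac i{2r}\begin{pmatrix}R&0\\0&-\bar R\end{pmatrix},\quad \mathsf E=-\frac i{2r}\begin{pmatrix}0&\sigma\\-\bar\sigma&0\end{pmatrix}.$$
Define matrices $U(r,\xi,X)$, $U_0(r,\xi)$ and an operator $S_0(r)$, all equal to the identity at $r=K$, by
$$U'=(\mathsf D+\mathsf E)U,\qquad U_0'=\mathsf DU_0,\qquad S_0'=(\mathsf D+\mathsf R)S_0 .$$
The operator $S_0$ is unitary. The coefficients $\mathsf D,\mathsf E$ are bounded and tame, so differentiating the equations shows that $U$ and $U_0$ are tame. The difference $U_1=U-U_0$ is supported in $|X|\le2\log T$.

Put $\tilde S=S_0+\operatorname{Op}(U_1)$. Then $\tilde S'-(\mathsf D+\mathsf R+\operatorname{Op}(\mathsf E))\tilde S$ equals
$$\big[\operatorname{Op}(\mathsf EU)-\operatorname{Op}(\mathsf E)\operatorname{Op}(U)\big]-\mathsf R\operatorname{Op}(U_1)-\operatorname{Op}(\mathsf E)(S_0-U_0).$$
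Each term tends to zero in norm, by (2.2) and (2.9). For the last one, use
$$S_0(r)-U_0(r)=\int_K^rU_0(r)U_0(r')^{-1}\mathsf R(r')S_0(r')\,dr'.$$
Hence the reduced propagator from $K$ to $1$ has norm at most $1+C_d\sup|U_1(1,\cdot)|+o(1)$.

Finally, fix $(\xi,X)$, and write $\psi=\Psi(-\xi)$ and $c=\chi(X/\log T)$. By Step 2 and (2.5),
$$m=-(2+p)\psi+O(\delta),\qquad\sigma=-p\psi\,c\,e^{i\theta_0}r^{2i\psi}e^{iQ/r}+O(\delta),$$
where $\theta_0$ is real and independent of $r$. Drop the $O(\delta)$ terms and change variables by the unitary matrix $\operatorname{diag}(e^{i\theta_0/2}r^{i\psi},e^{-i\theta_0/2}r^{-i\psi})$. The result is the system of Lemma 6 with $\kappa=p\psi/2$. If $c\ne1$, then $Q\ge\log^2T\ge K$ for large $T$. Therefore
$$\sup|U(1,\cdot)|\le C(1+\log K)+C_K\delta .$$
Altogether, $\limsup_T\|S(T,KT)\|\le C(1+\log K)+C_K\delta$. Letting $\delta\to0$ proves (2.1), and hence Theorem 3. $\square$

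## 3. From approximate to exact solutions

Write $\mathcal E(A)=(\Box+1)A-N(A)$ and $\|f\|_{(t)}=\|f\|_{L^1([t,2t];L^2)}$. We use Strichartz's estimate [St], valid for all $d\ge1$:
$$\|e^{it\langle D\rangle}f\|_{L^q(\mathbb R^{1+d})}\le C\|f\|_{H^{1/2}}. \tag{3.1}$$

**Proposition 7.** Let $a$ be as in Theorem 3, and let $M(t)=t^{-\gamma}\log^kt$ with $\gamma>d/4$ and $k\ge0$. Suppose that $A$ is real, is supported in $|x|\le t$, and satisfies
$$\|(A-u_{\rm ap})(t)\|_\infty=o(t^{-d/2}),\qquad\|\mathcal E(A)\|_{(t)}=O(M(t)).$$
Then (1.1) has a solution $u=A+v$ for large $t$, with $(v,\partial_tv)$ continuous in $H^1\times L^2$ and
$$\|v(t)\|_E+\|v\|_{[t]}=O(M(t)).$$
It is the only solution with $\|u-A\|_{[t]}=O(t^{-\gamma'})$ for some $\gamma'>d/4$. Moreover, with $C_1$ independent of $A$,
$$\limsup_{t\to\infty}\frac{\|v\|_{[t]}}{M(t)}\le C_1\limsup_{t\to\infty}\frac{\|\mathcal E(A)\|_{(t)}}{M(t)}. \tag{3.2}$$

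*Proof.* Let $\mathcal Gf(t)$ be the first component of $-\int_t^\infty S(t,t')(0,f(t'))\,dt'$. By Theorem 3, the $H^{1/2}\times H^{-1/2}$ norm of this integral is at most $C_\epsilon\sum_{j\ge0}2^{\epsilon j}\|f\|_{(2^jt)}$. Take $\epsilon<d/4$, and apply (3.1) on $[t,2t]$ with source $V\mathcal Gf+f$. This gives, with $C_0$ independent of $T\ge3$,
$$\sup_{t\ge T}\frac{\|\mathcal Gf\|_{[t]}}{M(t)}\le C_0\sup_{t\ge T}\frac{\|f\|_{(t)}}{M(t)}. \tag{3.3}$$

We solve
$$v=\mathcal G\big(\mathcal N(v)-\mathcal E(A)\big),\qquad\mathcal N(v)=N(A+v)-N(A)-Vv. \tag{3.4}$$
By continuity and homogeneity, $|N'(x+y)-N'(x)|\le\delta|x|^p+C_\delta|y|^p$ for every $\delta>0$. Since $q=2(1+p)$, Hölder's inequality gives $\||v|^pw\|_{(t)}\le t^{1/2}\|v\|_{[t]}^p\|w\|_{[t]}$. Hence
$$\|\mathcal N(v_1)-\mathcal N(v_2)\|_{(t)}\le\Big(C\delta+C_\delta\,o(1)+C_\delta t^{1/2}\big(\|v_1\|_{[t]}+\|v_2\|_{[t]}\big)^p\Big)\|v_1-v_2\|_{[t]}. \tag{3.5}$$
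Because $\gamma>d/4$, we have $t^{1/2}M(t)^p\to0$. Fix a sufficiently large ball for the norm $\sup_{t\ge T}\|v\|_{[t]}/M(t)$. Choose $\delta$ small and then $T$ large. Then (3.4) is a contraction on this ball with constant $1/2$. Applying the same estimates on later half-lines gives (3.2) with $C_1=2C_0$.

The fixed point satisfies $\|(\Box+1)v\|_{(t)}=O(M(t))$. The difference between $v$ and the free Duhamel integral from infinity is a free wave tending to zero in $L^2$, so it vanishes. The free energy inequality now gives the continuity and the bound for $\|v(t)\|_E$.

For uniqueness we may assume $\gamma'<\gamma$. The preceding paragraph shows that any competitor has energy norm $O(t^{-\gamma'})$. By Theorem 3 it therefore satisfies (3.4). Estimates (3.3) and (3.5), with the weight $t^{-\gamma'}$, show that the two solutions agree for large $t$. Equality propagates backwards over short intervals by (3.1) and the same Hölder inequality. $\square$

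## 4. Proof of Theorem 1

Write $\ell=\log t$. In the coordinates $(\tau,\mu)$,
$$\tau^{d/2}\mathcal E(\tau^{-d/2}w)=w_{\tau\tau}+w-\tau^{-1}N(w)-\tau^{-2}\Big(\Delta_H+\frac{d(d-2)}4\Big)w, \tag{4.1}$$
where $\Delta_H=\sum_{i,j}(\delta_{ij}+\mu_i\mu_j)\partial_i\partial_j+d\,\mu\cdot\nabla$. At fixed $t$,
$$\|\tau^{-d/2}f\|_{L^2_x}=\|\langle\mu\rangle^{-1}f\|_{L^2_\mu}. \tag{4.2}$$
All norms in $\mu$ below are taken at fixed $t$.

Let $\Lambda$ range over the fields $\tau\partial_\tau$ and $\langle\mu\rangle\partial_{\mu_j}$. In the coordinates $(t,\mu)$ these are $t\partial_t$ and $\langle\mu\rangle\partial_{\mu_j}+\mu_j\langle\mu\rangle^{-1}t\partial_t$. Set
$$\mathcal D_f=|\Lambda^{\le2}f|+|f|^{-1/3}|\Lambda f|^2,$$
where the last term is read as zero on $\{f=0\}$.

### 4.1. A composition lemma

The following inequality is of the type studied in [KP].

**Lemma 8.** If $f\in H^2\cap L^\infty(\mathbb R^n;\mathbb C)$ has compact support, then
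$$\big\||f|^{-1/3}|\nabla f|^2\big\|_2\le C\|f\|_\infty^{2/3}\|\nabla^2f\|_2 .$$
If $G\in C^1(\mathbb C)\cap C^2(\mathbb C\setminus0)$ and $|\nabla^2G(z)|\lesssim|z|^{-1/3}$ near $0$, then $G(f)\in H^2_{\rm loc}$ and the usual chain rule holds.

*Proof.* Let $f$ be real and smooth, and put $b(x)=\int_0^x(y^2+\delta)^{-1/3}dy$. Then $|b(x)|\le3|x|b'(x)$ and $x^2b'(x)\le|x|^{4/3}$. Hence
$$I:=\int b'(f)(\partial_jf)^4=-3\int b(f)(\partial_jf)^2\partial_j^2f\le9I^{1/2}\|f\|_\infty^{2/3}\|\partial_j^2f\|_2 .$$
Mollification and Fatou's lemma extend the resulting bound on $I$ to nonsmooth $f$. Then let $\delta\to0$. For complex $f$, apply this to the real and imaginary parts, recalling that the gradient of a Sobolev function vanishes almost everywhere on its zero set.

For the last assertion, mollify $G$. The bound $|z|^{-1/3}$ on its Hessian is preserved uniformly, so dominated convergence applies. $\square$

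### 4.2. The approximate solution

The function $N(\cos\theta)-2\nu\cos\theta$ is orthogonal to $e^{\pm i\theta}$. It therefore equals $f_0''+f_0$ for a real periodic $f_0\in C^2$. Put $H(re^{i\theta})=r^{1+p}f_0(\theta)$.

Let $\alpha(t,\mu)$ be bounded, locally $H^2$, and supported in $|\mu|\le2t$. On this set $\tau\ge1/3$. Define
$$Z=\alpha e^{-i\nu|\alpha|^p\ell},\qquad\zeta=Ze^{i\tau},\qquad w=\operatorname{Re}\zeta+\tau^{-1}H(\zeta),\qquad A=\tau^{-d/2}w .$$
Since $p\ge2/3$, Lemma 8 justifies two differentiations. We obtain
$$|\Lambda Z|\lesssim\ell|\Lambda^{\le1}\alpha|,\qquad\mathcal D_Z\lesssim\ell^2\mathcal D_\alpha,\qquad\tau Z_\tau=-i\nu|Z|^pZ+O(\ell|t\partial_t\alpha|).$$
Consequently,
$$\begin{aligned}
(\partial_\tau^2+1)\operatorname{Re}\zeta&=2\nu\tau^{-1}|\zeta|^p\operatorname{Re}\zeta+O\big(\tau^{-1}\ell|t\partial_t\alpha|+\tau^{-2}\ell^2\mathcal D_\alpha\big),\\
(\partial_\tau^2+1)\big(\tau^{-1}H(\zeta)\big)&=\tau^{-1}\big(N(\operatorname{Re}\zeta)-2\nu|\zeta|^p\operatorname{Re}\zeta\big)+O\big((\tau^{-2}\ell+\tau^{-3}\ell^2)\mathcal D_\alpha\big),\\
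\tau^{-1}N(w)&=\tau^{-1}N(\operatorname{Re}\zeta)+O(\tau^{-2}|\alpha|).
\end{aligned}$$
Also $|\Delta_H\zeta|+|\Delta_H(H(\zeta))|\lesssim\ell^2\mathcal D_\alpha$. The leading terms cancel in (4.1), leaving
$$\tau^{d/2}|\mathcal E(A)|\lesssim\tau^{-1}\ell|t\partial_t\alpha|+\tau^{-2}\ell^2\mathcal D_\alpha. \tag{4.3}$$

### 4.3. Parts (a) and (b)

By Sobolev embedding, $a$ is locally Hölder and $|a|\lesssim\langle\mu\rangle^{-1-d/2}$. So Theorem 3 applies.

Let $\psi$ be a smooth even mollifier supported in $|y|\le1/4$, with $\psi_\epsilon=\epsilon^{-d}\psi(\cdot/\epsilon)$. Choose
$$\alpha(t,\mu)=\chi(\mu/t)\sum_j(\psi_{t^{-1/2}}*a_j)(2^{-j}\mu).$$
For $\|f\|_{H^s}\le1$ and $f_\epsilon=\psi_\epsilon*f$, the Fourier transform gives
$$\|f_\epsilon-f\|_2+\|\epsilon\partial_\epsilon f_\epsilon\|_2\lesssim\epsilon^s,\qquad\|f_\epsilon-f\|_\infty\lesssim\epsilon^{s-d/2},\qquad\|(\epsilon\partial_\epsilon)^kf_\epsilon\|_{H^n}\lesssim\epsilon^{-(n-s)_+}.$$
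The summands defining $\alpha$ have bounded overlap. The cutoff acts only where $|\mu|\ge t$, and there one weight $\langle\mu\rangle$ yields a factor $t^{-1}$. Summing, we find
$$\begin{gathered}
|\alpha|\lesssim\langle\mu\rangle^{-1-d/2},\qquad\|\langle\mu\rangle^{d/2}(\alpha-a)\|_\infty\lesssim t^{d/4-s/2},\qquad\|\alpha-a\|_2+\|t\partial_t\alpha\|_2\lesssim t^{-s/2},\\
\|\langle\mu\rangle\Lambda^{\le1}\alpha\|_2\lesssim1,\qquad\|\langle\mu\rangle\Lambda^{\le2}\alpha\|_2\lesssim t^{1-s/2}.
\end{gathered}$$

Apply Lemma 8 in the $1+d$ variables $(r,y)$ to $\alpha(tr,2^jy)$ times a fixed cutoff. Take the cutoff equal to one on $[1,2]\times\{1\le|y|\le2\}$ and supported nearby, using the full ball when $j=0$. Summing the squares with weights $2^{(d+2)j}$ gives
$$\int_1^2\|\langle\mu\rangle\mathcal D_\alpha(tr)\|_2^2\,dr\lesssim t^{2-s}.$$
By (4.2), (4.3) and $\tau=t/\langle\mu\rangle$,
$$\|\mathcal E(A)\|_{(t)}\lesssim t^{-s/2}\ell^2.$$

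Next we compare $A$ with $u_{\rm ap}$. We have $|\partial_{t,x}\tau|\lesssim\langle\mu\rangle$ and $|\partial_{t,x}f|\lesssim\langle\mu\rangle\tau^{-1}|\Lambda f|$. Hence
$$|\partial_{t,x}^{\le1}(A-u_{\rm ap})|\lesssim\tau^{-d/2}\langle\mu\rangle\,\ell\,\big(|\alpha-a|+\tau^{-1}|\Lambda^{\le1}\alpha|+\tau^{-1}|\Lambda^{\le1}a|\big).$$
There is no boundary contribution on $|x|=t$, since $u_{\rm ap}$ is continuous and vanishes there. The bounds on $\alpha$ give
$$\|(A-u_{\rm ap})(t)\|_E\lesssim t^{-s/2}\ell,\qquad\|(A-u_{\rm ap})(t)\|_\infty\lesssim t^{-s/2-d/4}\ell=o(t^{-d/2}).$$
Interpolation between $L^2$ and $L^\infty$ yields $\|A-u_{\rm ap}\|_{[t]}\lesssim t^{-s/2}\ell$.

Proposition 7 with $M=t^{-s/2}\log^2t$, followed by dyadic summation of the $L^q$ norms, proves (a) and (b).

### 4.4. Part (c)

Now $s=2$. Lemma 8 on dyadic annuli gives $\langle\mu\rangle\mathcal D_a\in L^2$. Moreover $G_a|a|\lesssim|a|^{2p-1}|\Lambda a|^2\lesssim\mathcal D_a$. Given $\delta>0$, we can therefore choose a real $\varphi\in C_c^\infty$ with
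$$\|\langle\mu\rangle(G_a-\varphi)a\|_2\le\delta .$$
Use the construction of Section 4.2 with
$$\alpha=\chi(\mu/t)\,a(\mu)\exp\big(-i\varphi(\mu)\ell^2/(2\tau)\big).$$
Since $|\nabla\chi|^2\lesssim\chi$, we have $\mathcal D_\alpha\lesssim\mathcal D_a$.

Fix a ball $|\mu|\le R$ containing the support of $\varphi$. Outside it, $t\partial_t\alpha$ is $O(|a|)$ and is supported where $\tau\simeq1$. So (4.3) is $O(\tau^{-2}\ell^2\mathcal D_a)$ there, uniformly in $R$.

Inside the ball, for large $t$,
$$\begin{gathered}
2iZ_\tau=2\nu\tau^{-1}|Z|^pZ-\tau^{-2}\ell^2\varphi Z+O(\tau^{-2}\ell|a|),\\
Z_{\tau\tau}=O(\tau^{-2}|a|),\qquad\Delta_HZ=-\ell^2G_aZ+O(\ell\mathcal D_a).
\end{gathered}$$
The computation leading to (4.3) then gives
$$\tau^{d/2}\mathcal E(A)=\tau^{-2}\ell^2(G_a-\varphi)\operatorname{Re}\zeta+O_R(\tau^{-2}\ell\,\mathcal D_a).$$
Letting $t\to\infty$ and then $R\to\infty$, we obtain $\limsup t^2\ell^{-2}\|\mathcal E(A)(t)\|_2\le\delta$.

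Directly from the definition, $\|A-u_{\rm ap}\|_\infty\lesssim t^{-1-d/2}\ell^2$ and
$$A-u_{\rm ap}=\tau^{-d/2}\frac{\varphi\ell^2}{2\tau}\operatorname{Im}\big(ae^{i\tau+i\Psi\ell}\big)+O_{L^2}(\ell/t). \tag{4.4}$$
By (b), the solution that Proposition 7 produces from this $A$ is the same $u$. By (3.2),
$$\limsup t\ell^{-2}\|u-A\|_2\le C\delta,$$
with $C$ independent of $\varphi$.

Next, $\int\varphi^2a^2e^{2i\Psi\ell}e^{2it/\langle\mu\rangle}d\mu\to0$. To see this, remove a small ball around $\mu=0$ and integrate by parts once, noting that the amplitude has $W^{1,1}$ norm $O(\ell)$. Thus (4.2) and (4.4) give
$$t\ell^{-2}\|A-u_{\rm ap}\|_2\to\frac{\|\varphi a\|_2}{2\sqrt2}.$$
Letting $\delta\to0$ proves the formula in (c).

If $\lambda\ne0$ and the limit is zero, then $\nabla|a|=0$ almost everywhere. Since $a\in L^2$, this forces $a\equiv0$. $\square$

## 5. Proof of Theorem 2

For $d\ge4$, Proposition 7 requires $\gamma>1$, so we need higher-order approximations. We use a nonlinear WKB expansion in the manner of Whitham. Although $N$ is only $C^{1,p}$, the expansion can be continued to all orders if every correction vanishes where the leading term does.

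**Function classes.** Let $a=\rho e^{i\beta}\in\mathcal A$. Let $\mathcal S$ be the algebra of real smooth functions on $\{\rho>0\}$ whose derivatives of every order $\ge0$ are $O(\rho^{-\epsilon})$ for all $\epsilon>0$. It is closed under differentiation. It contains the restrictions of real smooth functions on $\mathbb R^d$, in particular $\beta$ and $\rho^p$. It also contains $\log\rho=\epsilon^{-1}\log\rho^\epsilon$. Put $\mathcal P=\mathcal S[\ell]$.

Let $\mathcal C$ be the space of continuous real functions with $f(\theta+\pi)=-f(\theta)$. Let $\mathcal C_*\subset\mathcal C$ consist of the $C^2$ functions with $f(\pi/2)=0$. For $f\in\mathcal C_*$, the quotient $f(\theta)/\cos\theta$ is continuous and $\pi$-periodic.

**The ansatz.** Take $w=\rho\,W(\tau+\phi,\tau,\mu)$, with finite sums
$$W(\theta,\tau,\mu)=\cos\theta+\sum_{k\ge1}\tau^{-k}W_k,\qquad\phi=\beta+\Psi\ell+\sum_{k\ge1}\tau^{-k}\phi_k,$$
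where $W_k\in\mathcal P\otimes\mathcal C_*$ and $\phi_k\in\mathcal P$. The derivatives of $w$ up to order two are $O(\rho^{1/2})$. So $w$ extends by zero to a $C^2$ function.

The right side of (4.1) equals $\rho\mathcal R$, evaluated at $\theta=\tau+\phi$, where
$$\mathcal R=(1+\phi_\tau)^2W_{\theta\theta}+2(1+\phi_\tau)W_{\theta\tau}+\phi_{\tau\tau}W_\theta+W_{\tau\tau}+W-\tau^{-1}\rho^pN(W)-\tau^{-2}\mathcal L .$$
Here $\mathcal L$ represents $\rho^{-1}(\Delta_H+d(d-2)/4)w$. It is a polynomial in $\tau^{-1}$ with coefficients in $\mathcal P\otimes\mathcal C$.

Since $\lambda'=0$,
$$N(W)=N(\cos\theta)\,|1+y|^p(1+y),\qquad y=\sum_k\tau^{-k}\frac{W_k}{\cos\theta}.$$
For each $n\ge3$, the function $|1+y|^p(1+y)$ differs from its Taylor polynomial of degree $n-1$ by $O(|y|^n)$ on the whole real line. Hence, for every $J$,
$$\mathcal R=\sum_{k=1}^J\tau^{-k}R_k+O(\rho^{-1/2}\tau^{-J-1/2}),\qquad R_k\in\mathcal P\otimes\mathcal C. \tag{5.1}$$

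**The induction.** With no corrections, $R_1=-2\Psi\cos\theta-\rho^pN(\cos\theta)$, which is orthogonal to $\cos\theta$ and $\sin\theta$. Suppose that $R_j=0$ for $j<k$, and that $R_k$ is orthogonal to $\cos\theta$ and $\sin\theta$. Step $k$ has two parts.

First, solve $(\partial_\theta^2+1)F=-R_k$ with $F\in\mathcal P\otimes\mathcal C_*$. Orthogonality gives solvability, and adding a multiple of $\sin\theta$ makes $F$ vanish at $\pi/2$. Adding $\tau^{-k}F$ to $W$ removes $R_k$ and leaves the lower coefficients unchanged.

Second, add $\tau^{-k}f\cos\theta$ to $W$ and $\tau^{-k}g$ to $\phi$, where $f,g\in\mathcal P$. This leaves $R_1,\dots,R_k$ unchanged. It changes $R_{k+1}$ by
$$-2(\partial_\ell-k)f\,\sin\theta-2\big((\partial_\ell-k)g+\Psi f\big)\cos\theta-(1+p)\rho^pf\,N(\cos\theta).$$
The $\sin\theta$ coefficient of this change is $-2(\partial_\ell-k)f$. Its $\cos\theta$ coefficient is $-2(\partial_\ell-k)g+2p\Psi f$.

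The operator $\partial_\ell-k$ is invertible on polynomials in $\ell$. We can therefore choose $f$, and then $g$, so that the new $R_{k+1}$ is orthogonal to $\sin\theta$ and $\cos\theta$. This closes the induction.

**Conclusion.** Let $A_J=\tau^{-d/2}w$ be the approximation after $J$ steps, so that $A_0=u_{\rm ap}$. On its support $\tau\simeq t$. By (5.1) and (4.2),
$$\|\mathcal E(A_J)\|_{(t)}\lesssim t^{-J+1/2}.$$
By construction, for every $\epsilon>0$,
$$|\partial_{t,x}^{\le1}(A_{J+1}-A_J)|\lesssim t^{-d/2-J-1+\epsilon}\,\mathbf 1_{|x|<t}.$$
Thus $A_{J+1}-A_J$ is $O(t^{-J-1+\epsilon})$ in both $\|\cdot\|_E$ and $\|\cdot\|_{[t]}$. In addition, $\|A_J-u_{\rm ap}\|_\infty=o(t^{-d/2})$.

Proposition 7 applies to $A_J$ whenever $J-1/2>d/4$. Its uniqueness statement shows that the resulting solution does not depend on $J$. The bounds on $A_{J+1}-A_J$ then give all the estimates and the uniqueness claimed in Theorem 2. $\square$
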